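\documentclass[fleqn,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\win}{win}
\DeclareMathOperator{\cur}{cur}
\DeclareMathOperator{\prev}{prev}
\DeclareMathOperator{\df}{def}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Playing Muller Games in $\Theta(n^2\log n)$ Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A referee watches a play of a Muller game, stops it, and names a set of vertices, whose owner wins. How long must the referee wait if the winning regions are to be those of the infinite game? Fearnley and Zimmermann showed that $3^n$ moves suffice in an arena with $n$ vertices. We present a referee that needs only $3n^2\log n+O(n^2)$ moves. It sees the visited vertices and who moves at them, but it knows neither the arena nor the winning condition. We also prove that $\Omega(n^2\log n)$ moves are necessary, even for a referee that knows the arena.
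\end{abstract}

\section{Introduction}

In a Muller game, two players push a token along the edges of a finite graph forever. Every set of vertices belongs to one of them, and a play is won by the owner of the set of vertices that occur infinitely often. In general, no finite part of a play settles its outcome. McNaughton~\cite{M00} asked whether a referee could nevertheless end the play early without changing which player has a winning strategy. A rule for doing so is called sound.

His rule is based on scores. The score of a set $F$ counts how many times all of $F$ has been traversed since the token was last outside $F$. When a score reaches its threshold, the referee stops the play and names the set in question, and the owner of that set wins. McNaughton used factorial thresholds. Fearnley and Zimmermann~\cite{FZ10,FZ12} proved that the threshold $3$ is sound, which ends every play within $3^n$ moves in an arena with $n$ vertices. They also gave plays of exponential length in which no score reaches $3$. To our knowledge, $3^n$ is the best published bound.

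Some restriction on the referee is needed for the question to be meaningful, as a referee that is given the whole game could solve it before the first move. The score rule suggests the restriction: it decides when to stop and which set to name without consulting the arena or the winning condition. We keep this format, and we let the referee observe which player makes each move. If the players move alternately, this observation is superfluous.

The idea behind our referee is that moves can carry messages. Suppose that a player has already used two different edges out of some vertex, and that the token can be returned there along edges used before. Then the referee can have the token brought back and read her next choice as a bit. A player who is winning risks nothing by cooperating, since the token stays among vertices that she has already allowed it to visit. Once both players can send bits, they can argue about who wins the infinite game. A player who is unable to send bits has so little freedom that the matter can be settled directly.

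\paragraph{Our contribution.}
We give a sound referee that stops every play after $3n^2\log n+O(n^2)$ moves (Theorem~\ref{thm_upper}). The same referee works for all arenas and all Muller conditions. It does not need to know $n$, and its decisions are computable in polynomial time.

We then show that this is optimal up to a constant factor. There are arenas on which every sound referee, even one designed for that arena, allows plays of length $\Omega(n^2\log n)$ (Theorem~\ref{thm_lower}). For arenas in which the players alternate, the optimal duration is also $\Theta(n^2\log n)$, and it is attained by a referee that sees exactly what the score rule sees, namely the sequence of vertices (Corollary~\ref{cor_alt}).

\paragraph{Related work.}
Scores have been used to reduce Muller games to safety games~\cite{NRZ12} and to play pushdown parity games in finite time~\cite{FrZ12}. First-cycle games~\cite{AR17} and lasso games~\cite{Zy26} end at the first repeated vertex. This is sound for parity conditions, but not for Muller conditions in general.

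The argument that our players conduct is a variant of the trap-depth game of Grinshpun, Phalitnonkiat, Rubin, and Tarfulea~\cite{GPRT14}, which rests on the analysis of Muller games by McNaughton~\cite{M93} and Zielonka~\cite{Z98}. In the trap-depth game the players choose sets of vertices directly, and the rules refer to the arena and the winning condition. Here, all choices have to be expressed by moves of the token, and the referee has to check them without that knowledge.

Our lower bound views a referee as a communication protocol, in the manner of Karchmer and Wigderson~\cite{KW90}. It adapts the thickness method of Raz and McKenzie~\cite{RM99}, as presented by G\"o\"os, Pitassi, and Watson~\cite{GPW18}, to a setting in which only one player's bits are counted. To fit the hard instance into a small arena, we use a code for write-once memories of the kind introduced by Rivest and Shamir~\cite{RS82}. We prove everything that we need from these sources.\medskip

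Section~\ref{sec_def} fixes the notation, and Section~\ref{sec_ref} defines referees. Section~\ref{sec_tools} provides two tools, which are used in Section~\ref{sec_upper} to prove the upper bound. The lower bound follows in Section~\ref{sec_lower}, and Section~\ref{sec_conc} lists some open questions.

\section{Definitions}
\label{sec_def}

Logarithms are binary. We write $\sqsubseteq$ for the prefix order on words and $\epsilon$ for the empty word.

An arena $G=(V,V_0,V_1,E)$ is a finite directed graph $(V,E)$ without dead ends, together with a partition $V=V_0\cup V_1$. Player~$i$ owns the vertices in $V_i$ and chooses the next edge there. Throughout, $n=|V|$. The arena is \emph{alternating} if every edge joins vertices with different owners. If each vertex of $X\subseteq V$ has a successor in $X$, then $X$ induces a subarena $G[X]$.

A play is an infinite path and a finite play is a non-empty prefix of one. Lengths are measured in moves, i.e., in edges. A \emph{closed walk} is a path of positive length that ends where it starts; it may repeat vertices.

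A Muller game $(G,\F_0,\F_1)$ adds a partition $(\F_0,\F_1)$ of $2^V$. Player~$i$ wins a play if the set of vertices that it visits infinitely often is in $\F_i$. A strategy for Player~$i$ assigns a successor to every finite play that ends in $V_i$. Her winning region $W_i$ consists of the vertices from which some strategy of hers wins all plays consistent with it.

\begin{theorem}[\cite{BL69}]\label{thm_det}
In every Muller game, $W_0$ and $W_1$ partition $V$.
\end{theorem}

We say that Player~$i$ \emph{wins $G[X]$} if she wins from every vertex of $X$ when the game is restricted to $G[X]$. If $X$ is non-empty, this implies that some subset of $X$ is in $\F_i$.

A set $X$ is a \emph{trap for Player~$i$} if all successors of the vertices in $X\cap V_i$ lie in $X$ and every vertex in $X\cap V_{1-i}$ has a successor in $X$. The \emph{attractor} of a set $F$ for Player~$i$ consists of the vertices from which she can force a visit to $F$. She can do so without any vertex being repeated on the way. The following facts are standard (see \cite{Z98}), and we mostly use them without comment.

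\begin{lemma}\label{lem_std}
Let $(G,\F_0,\F_1)$ be a Muller game and let $i\in\{0,1\}$.
\begin{enumerate}
\item The complement of an attractor for Player~$i$ is a trap for Player~$i$.
\item If $X$ is a trap for Player~$i$ in $G$ and $Y$ is a trap for Player~$i$ in $G[X]$, then $Y$ is a trap for Player~$i$ in $G$.
\item The set $W_i$ is a trap for Player~$1-i$, and Player~$i$ wins $G[W_i]$.
\item\label{std_up} If $X$ is a trap for Player~$1-i$ and Player~$i$ wins $G[X]$, then $X\subseteq W_i$.
\item\label{std_down} If Player~$i$ wins $G$ and $X$ is a trap for Player~$i$, then she wins $G[X]$.
\end{enumerate}
\end{lemma}

\section{Referees and Finite-time Muller Games}
\label{sec_ref}

The \emph{observation} of a finite play is its sequence of vertices, each labeled with its owner.

\begin{definition}[Referee]
A referee is a partial function $\R$ from observations to sets of vertices. It stops a play at the shortest prefix on whose observation it is defined, and it names the corresponding set.
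\end{definition}

If $\R$ stops every play in $G$, we obtain the finite-time Muller game $(G,\F_0,\F_1,\R)$. A stopped play is won by Player~$i$ if the named set is in $\F_i$. Strategies and winning regions are defined as before.

\begin{definition}[Soundness]
A referee $\R$ is sound on $G$ if it stops every play in $G$ and, for every partition $(\F_0,\F_1)$ of $2^V$, the games $(G,\F_0,\F_1)$ and $(G,\F_0,\F_1,\R)$ have the same winning regions. Its duration on $G$ is the greatest length of a stopped play.
\end{definition}

A referee that is sound on all arenas has to work without knowledge of the arena. A referee that is required to be sound only on $G$ may be tailored to $G$. In these terms, the previous bound reads as follows.

\begin{theorem}[\cite{FZ10,FZ12}]
The referee that names the first set to reach score $3$ is sound on every arena and has duration at most $3^n$.
\end{theorem}

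Our referee keeps track of edges instead of scores.

\begin{definition}[Record]
The record $H(w)$ of a finite play $w$ is the graph formed by the vertices and edges that occur in $w$. We denote by $K(w)$ the set of vertices that are reachable in $H(w)$ from the last vertex of $w$. Player~$i$ is active at $w$ if some vertex in $K(w)\cap V_i$ has at least two successors in $H(w)$.
\end{definition}

We say that $w$ \emph{ends in a repetition} if its last vertex also occurs earlier in $w$.

\begin{lemma}\label{lem_record}
Let $w\sqsubseteq w'$ be finite plays such that $w$ ends in a repetition.
\begin{enumerate}
\item\label{rec1} The set $K(w)$ is strongly connected in $H(w)$. Each of its vertices has a successor in $H(w)$, and all these successors lie in $K(w)$.
\item\label{rec2} Suppose that $K(w)\cap K(w')\neq\emptyset$. Then $K(w)\subseteq K(w')$, and every player who is active at $w$ is active at $w'$. Furthermore, if an edge $(u,v)$ with $u\in K(w)$ is in $H(w')$ but not in $H(w)$, then $v\in K(w')$ and the owner of $u$ is active at $w'$.
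\item\label{rec3} On the prefixes of a play that end in a repetition, $K$ takes at most $2n-1$ values.
\end{enumerate}
\end{lemma}

\begin{proof}
Every vertex of $w$ reaches the last one in $H(w)$, and every vertex of $w$ has been left at least once. This gives the first statement. For the second, note that $K(w')$ is closed under the edges of $H(w')$, which include those of $H(w)$. If it meets the strongly connected set $K(w)$, then it contains this set and all its successors in $H(w')$. The vertex $u$ has a successor in $H(w)$, and $v$ is a second one. Finally, the values of $K$ along a play are non-empty and pairwise nested or disjoint. Such a family has at most $2n-1$ members.
\end{proof}

\section{Traps and Awards}
\label{sec_tools}

Our first tool is the step that underlies the algorithms of McNaughton and Zielonka. A player who wins everywhere, but does not own the set of all vertices, can confine the play to a smaller set.

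\begin{lemma}[cf.~\cite{M93,Z98}]\label{lem_trap}
Let $V\in\F_{1-i}$ be non-empty and suppose that Player~$i$ wins $G$. Then there is a non-empty trap $X\subsetneq V$ for Player~$1-i$ such that Player~$i$ wins $G[X]$.
\end{lemma}

\begin{proof}
For $v\in V$, let $Y_v$ be the complement of the attractor of $\{v\}$ for Player~$1-i$. If Player~$i$ has a non-empty winning region in some $G[Y_v]$, we can take this region as $X$.

Otherwise Player~$1-i$ wins every $G[Y_v]$. Let him treat the vertices as targets in cyclic order. While the target is $v$, he follows a winning strategy for $G[Y_v]$ as long as the token is in $Y_v$. Once it is outside $Y_v$, he forces it to $v$ and turns to the next target. If the target changes infinitely often, then all of $V$ is visited infinitely often. If not, then a suffix of the play is consistent with his winning strategy for some $G[Y_v]$. He wins in both cases, which is a contradiction.
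\end{proof}

We would like our referee to give instructions and to declare a player who disobeys them the loser. But a referee can only name a set, and it does not know which sets belong to whom. Our second tool lets a designated player select a set of her own, with no help from her opponent. It relies on the following observation.

\begin{lemma}\label{lem_forced}
Let $F\subseteq W_i$ be the vertex set of a closed walk. If every vertex in $F\cap V_i$ has only one successor in $W_i$, then $F\in\F_i$.
\end{lemma}

\begin{proof}
In $G[W_i]$, Player~$1-i$ can make the token go around the walk forever, and Player~$i$ wins $G[W_i]$.
\end{proof}

\begin{definition}[Award]\label{def_award}
To award the play to Player~$i$, the referee disregards the history and runs the following two phases.
\begin{enumerate}
\item It maintains the set $U$ of vertices seen since the award began, including the vertex at which it began. The phase ends as soon as $|U|$ consecutive moves have failed to enlarge $U$. From then on $U$ is fixed.
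\item Once two moves have been made from a vertex $u\in V_i$ in this phase, $u$ is called free if they led to different vertices, and forced otherwise. Every later move from a free vertex is read as a bit, namely $0$ if it repeats the first of the two moves and $1$ otherwise. Every later move from a forced vertex is called idle, and so is every move of Player~$1-i$.

If $|U|$ bits have been read, the referee names the subset of $U$ that they encode, where $U$ is ordered by first visits. If, before that, some consecutive idle moves form a closed walk, it names the vertex set of this walk.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem_award}
An award to Player~$i$ takes $O(n^2)$ moves. If it begins in $W_i$, then Player~$i$ can ensure that the named set is in $\F_i$.
\end{lemma}

\begin{proof}
The first phase takes at most $1+2+\dots+n$ moves. The second has at most $2n+|U|\le 3n$ moves that are not idle, and any $n$ consecutive idle moves contain a closed walk. This proves the bound.

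Now suppose that the award begins in $W_i$. Player~$i$ keeps the token in $W_i$. At the start, and whenever $U$ has just grown, she checks whether the token is in her attractor of $W_i\setminus U$ in $G[W_i]$. If so, she forces a visit to $W_i\setminus U$, which takes at most $|U|$ moves. Hence, the last of these checks is negative. For the final set $U$, the complement of the attractor in $W_i$ is therefore non-empty. It is a subset of $U$ and a trap for her in $G[W_i]$, so she wins on it by Lemma~\ref{lem_std}.\ref{std_down}. Consequently, some $F\subseteq U$ is in $\F_i$.

In the second phase, she makes her second move from a vertex differ from the first whenever she can do so within $W_i$. At free vertices she transmits the encoding of $F$. If all bits are read, then $F$ is named. Otherwise, each of her vertices on the named closed walk is forced and thus has only one successor in $W_i$, and Lemma~\ref{lem_forced} applies.
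\end{proof}

An award says nothing about who wins the Muller game. This will do no harm, because the true winner will make sure that the play is never awarded to her opponent.

\section{Bounding the Duration of a Play}
\label{sec_upper}

This section is devoted to our main result.

\begin{theorem}\label{thm_upper}
There is a referee $\R^*$ that is sound on every arena and has duration at most $3n^2\log n+O(n^2)$. It is computable in time polynomial in the length of the observation.
\end{theorem}

The referee $\R^*$ divides the play into stages. Let $w$ be the finite play at the beginning of a stage. If $w$ does not end in a repetition, then the stage consists of a single move. Otherwise, we put $H=H(w)$, $K=K(w)$, and $k=|K|$. These objects, and the status of the players as active or inactive, refer to $w$ for the whole stage. The stage is a \emph{trial} if at most one player is active, and a \emph{debate} if both are. A trial or debate ends with a named set, with an award, or by being \emph{abandoned}. In the last case the next stage begins. Ties are always broken by the order of occurrence in the play.

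For the analysis, fix a Muller game and a Player~$j$ whose winning region $W=W_j$ contains the initial vertex. We refer to her as ``she'' and to her opponent as ``he''. An edge is \emph{safe} if it ends in $W$. She will use only safe edges and he cannot leave $W$, so all visited vertices are in $W$ and all recorded edges are safe. We say that a stage \emph{goes well} if it is abandoned, or a set in $\F_j$ is named, or the play is awarded to Player~$j$.

We begin with trials. An inactive player has so far behaved positionally in $K$. A trial asks the other player to exhibit a closed walk against this behavior.

\begin{definition}[Trial]
A trial lasts for at most $k+k^2$ moves and has the following rules.
\begin{enumerate}
\item[(T1)] If an inactive player uses an edge that is not in $H$, the trial is abandoned.
\item[(T2)] If an active player moves the token out of $K$ in one of the first $k$ moves, the trial is abandoned. If this happens later, the play is awarded to the other player.
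\item[(T3)] If all $k+k^2$ moves pass without one of these events, the referee names the vertex set of a longest closed walk that occurs as an infix within the last $k^2$ moves.
\end{enumerate}
\end{definition}

By Lemma~\ref{lem_record}.\ref{rec1}, the token stays in $K$ unless (T1) or (T2) applies. As $k^2\ge k$, the closed walk in (T3) exists.

\begin{lemma}\label{lem_trial}
Using only safe edges, Player~$j$ can make every trial go well.
\end{lemma}

\begin{proof}
Suppose first that she is inactive. Each of her vertices in $K$ has exactly one outgoing edge in $H$. She takes a different safe edge whenever there is one, which abandons the trial, and otherwise takes the recorded edge. Rule (T2) can only award the play to her. If (T3) applies, then each of her vertices on the closed walk has only one successor in $W$, so the named set is in $\F_j$ by Lemma~\ref{lem_forced}.

Now suppose that she is active, so that her opponent is not. He has exactly one recorded edge at each of his vertices in $K$, and we may assume that he always takes it, since otherwise the trial is abandoned. She can therefore steer the token to any vertex of $K$ in at most $k-1$ moves. If one of her vertices in $K$ has a safe edge leaving $K$, she uses it within the first $k$ moves, and the trial is abandoned.

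Otherwise, let $H^+$ be the graph on $K$ that consists of the edges of $H$ and all her safe edges. Consider a play from a vertex of $K$ in which she follows a winning strategy for $G[W]$ and he follows $H$. This is a path in $H^+$. The set $L$ of vertices that it visits infinitely often is in $\F_j$ and induces a strongly connected subgraph of $H^+$ with at least one edge. Concatenating shortest paths gives a closed walk in $H^+$ with vertex set $L$ and of some length $p\le k^2$.

She steers the token to this walk and then goes around it repeatedly. The last $k^2$ moves then stay on the walk and contain a closed infix of length $p$. A longest closed infix thus has at least $p$ moves, and its vertex set is $L$.
\end{proof}

We turn to debates. For $i\in\{0,1\}$, the referee fixes a vertex $b_i\in K\cap V_i$ and two of its successors in $H$. To \emph{bring the token} to $u\in K$, it instructs the players to follow a shortest path to $u$ in $H$. To \emph{receive a bit} from Player~$i$, it brings the token to $b_i$ and instructs her to move to one of the two fixed successors. This takes at most $k$ moves and keeps the token in $K$. A vertex of $K$ is transmitted by $\lambda=\lceil\log k\rceil$ bits.

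The instructions are determined by the observation, so the players can work them out for themselves. As soon as a player disobeys an instruction or sends a message that is not permitted, the play is awarded to the other player.

\begin{definition}[Debate]
A debate begins with step (D1). If it is not ended there, the referee sets $S=K$ and repeats steps (D2) and (D3).
\begin{enumerate}
\item[(D1)] The players say in turn whether they want to leave $K$. The first who does transmits a vertex $u\in K$ of her own. The token is brought to $u$, and she is instructed to move out of $K$. The debate is then abandoned.
\item[(D2)] Both players say whether they object to $S$. If neither does, the referee names $S$. Otherwise, let Player~$i$ be the first to object. She proposes a non-empty set $X\subsetneq S$ by listing $S\setminus X$ without repetitions. Each entry is followed by a bit that tells whether the list continues.
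\item[(D3)] Player~$1-i$ says whether he challenges $X$. If he does not, $S$ is replaced by $X$. If he does, he transmits a vertex $u\in X$, the token is brought to $u$, and the owner of $u$ makes one move, to $v$ say. The challenge succeeds if
\[
u\in V_i \text{ and } v\notin X,\qquad\text{or}\qquad u\in V_{1-i}\text{ and } v\in S\setminus X.
\]
The play is awarded to Player~$1-i$ if the challenge succeeds, and to Player~$i$ otherwise.
\end{enumerate}
\end{definition}

The set $S$ exists only in the referee's bookkeeping. While bits are being sent, the token moves through $K$ regardless of $S$.

\begin{lemma}\label{lem_debate}
Using only safe edges, Player~$j$ can make every debate go well.
\end{lemma}

\begin{proof}
All edges of $H$ are safe, so she can follow the prescribed paths and send any bits she likes. If her opponent breaks a rule, the play is awarded to her, so assume that he does not.

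In (D1), she asks to leave $K$ if and only if one of her vertices in $K$ has a safe edge leaving $K$, and she uses such an edge. Suppose that nobody asks to leave. Since every vertex of $K$ has a successor in $K$, the set $K$ is then a trap for her in $G[W]$. By Lemma~\ref{lem_std}.\ref{std_down}, the following invariant holds for $S=K$:
\[
S \text{ is a non-empty subset of } W \text{ that induces a subarena, and Player~$j$ wins } G[S].
\]
In (D2), she objects if and only if $S\notin\F_j$. Thus, if $S$ is named, then it is in $\F_j$.

Suppose that she has to propose a set. Applying Lemma~\ref{lem_trap} to $G[S]$, she proposes a non-empty trap $X\subsetneq S$ for her opponent in $G[S]$ such that she wins $G[X]$. If there is no challenge, the invariant is preserved. A challenge at one of her vertices fails because she can move to $X$. A challenge at one of his vertices fails because it has no edge to $S\setminus X$.

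Suppose that he proposes a set $X$. If $X$ is a trap for her in $G[S]$, she does not challenge, and the invariant is preserved by Lemma~\ref{lem_std}.\ref{std_down}. If it is not, then one of her vertices in $X$ has an edge to $S\setminus X$, or one of his vertices in $X$ has no successor in $X$. She challenges at such a vertex and succeeds. In the first case, the edge she needs is safe because $S\subseteq W$.
\end{proof}

It remains to count the moves. Here we make no assumption on how the players behave. Note that trials, and debates that get past (D1), can each take quadratically many moves or more. We have to show that this cannot happen often.

\begin{lemma}\label{lem_time}
The referee $\R^*$ stops every play after at most $3n^2\log n+O(n^2)$ moves.
\end{lemma}

\begin{proof}
At most $n$ stages consist of a single move. There is at most one award, which takes $O(n^2)$ moves. For the other stages, we draw two consequences from Lemma~\ref{lem_record}.\ref{rec2}.
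\begin{itemize}
\item If a stage is abandoned by a move out of its set $K$, then no later stage has the same set $K$.
\item If a trial is abandoned by (T1), then strictly more players are active in every later stage whose set meets $K$.
\end{itemize}
A trial has zero or one active players. Hence, each value of $K$ is used by at most two trials and at most one debate. By Lemma~\ref{lem_record}.\ref{rec3}, there are fewer than $4n$ trials and fewer than $2n$ debates.

The first $k$ moves of all trials amount to at most $4n^2$ moves. Call a trial long if it has more than $k$ moves. A long trial can be abandoned only by (T1), so every vertex lies in the sets of at most two long trials. The sizes of these sets thus sum to at most $2n$, and their squares sum to at most $2n^2$. Altogether, the trials take at most $6n^2$ moves.

Step (D1) involves at most $\lambda+2$ bits and one further visit to a prescribed vertex. It takes at most $(\lambda+3)k$ moves, which gives $2n^2\log n+O(n^2)$ moves over all debates.

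A debate that gets past (D1) is never abandoned, so there is at most one. It has at most $k$ iterations of (D2) and (D3), and their lists have at most $k$ entries in total, as $S$ only shrinks. Therefore, at most $k(\lambda+1)+3k+\lambda$ bits are sent, followed by at most $k$ moves for a challenge. This amounts to $n^2\log n+O(n^2)$ moves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_upper}]
All decisions of $\R^*$ depend only on the observation. They require nothing beyond counting, scanning infixes, and finding shortest paths in the record. Lemma~\ref{lem_time} bounds the duration.

Let $W_0',W_1'$ be the winning regions of $(G,\F_0,\F_1,\R^*)$. From a vertex in $W_j$, Player~$j$ uses safe edges in the single-move stages and plays according to Lemmata~\ref{lem_trial} and~\ref{lem_debate} in the others. Eventually a set in $\F_j$ is named, or the play is awarded to her while the token is in $W_j$. In the latter case she wins by Lemma~\ref{lem_award}. Hence, $W_j\subseteq W_j'$ for both $j$. As $W_0'$ and $W_1'$ are disjoint, Theorem~\ref{thm_det} yields equality.
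\end{proof}

\section{A Matching Lower Bound}
\label{sec_lower}

A quadratic lower bound is easy to obtain. It holds even for stopping rules that have full access to the winning condition, provided that the edges are hidden.

\begin{lemma}\label{lem_quadratic}
Let $n\ge3$. Consider a rule that stops plays and declares a winner, and that may depend on $V_0$, $V_1$, and $(\F_0,\F_1)$, but not on $E$. If it always preserves the winning regions, then it allows a play of at least $n^2/4$ moves in some game with $n$ vertices.
\end{lemma}

\begin{proof}
Let $V_0=V$ and $\F_0=\{V\}$. Take a path on $\lfloor n/2\rfloor$ vertices and $\lceil n/2\rceil$ further vertices, called petals. Each petal has an edge from the end of the path and an edge to its start. Player~$0$ wins the Muller game, so some stopped play from the start of the path is declared won by her. If this play missed a petal, it would also be possible after deleting the edge to that petal, although she then loses the Muller game. So it visits all petals, which takes at least $\lceil n/2\rceil(\lfloor n/2\rfloor+1)-1\ge n^2/4$ moves.
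\end{proof}

The logarithmic factor in Theorem~\ref{thm_upper} came from sending $\Theta(n\log n)$ bits at a cost of up to $n$ moves each. We now show that no referee can avoid it.

\begin{theorem}\label{thm_lower}
There is a constant $\gamma>0$ such that, for every sufficiently large $n$, there is an arena with $n$ vertices on which every sound referee has duration at least $\gamma\, n^2\log n$.
\end{theorem}

In our arena, Player~$0$ makes at most one binary choice in every $n/2$ moves. We construct one family of conditions under which she wins and another under which she loses. Playing the two kinds of winning strategies against each other will force her to make $\Omega(n\log n)$ choices.

Let $h$ be the largest integer with $8h^2+14h+1\le n/2$, so that $h=\Theta(\sqrt n)$. Put
\[
q=2h+3,\qquad C=\{0,1\}\times\{1,\dots,h\}\times\Z_q,\qquad D=\{1,\dots,h\}\times\{0,1\}.
\]
The arena $G$, shown in Figure~\ref{fig_arena}, has a vertex $s$, vertices $c$ and $c'$ for each $c\in C$, the vertices $d\in D$, and a path $r_1\to\dots\to r_\ell\to s$. Its other edges are $s\to c$, $c\to c'$, $c\to r_1$, and $c'\to r_1$ for $c\in C$, and $s\to d$ and $d\to r_1$ for $d\in D$. Player~$1$ owns $s$ and Player~$0$ owns all other vertices. We choose $\ell=n-(8h^2+14h+1)\ge n/2$, which gives $n$ vertices in total.

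\begin{figure}[h]
\centering
\begin{tikzpicture}[>=stealth,thick,
 p0/.style={circle,draw,minimum size=8mm,inner sep=0pt},
 p1/.style={rectangle,draw,minimum size=8mm}]
\node[p1] (s) at (0,0) {$s$};
\node[p0] (c) at (2,.7) {$c$};
\node[p0] (cc) at (3.8,1.4) {$c'$};
\node[p0] (d) at (2.8,-.7) {$d$};
\node[p0] (r) at (5.6,0) {$r_1$};
\node (dots) at (7.3,0) {$\cdots$};
\node[p0] (rl) at (9,0) {$r_\ell$};
\draw[->] (s)--(c); \draw[->] (s)--(d);
\draw[->] (c)--(cc); \draw[->] (c)--(r);
\draw[->] (cc)--(r); \draw[->] (d)--(r);
\draw[->] (r)--(dots); \draw[->] (dots)--(rl);
\draw[->,rounded corners] (rl)--(9,-1.5)--(0,-1.5)--(s);
\end{tikzpicture}
\caption{The arena for Theorem~\ref{thm_lower}, drawn with one $c\in C$ and one $d\in D$. The square belongs to Player~$1$.}
\label{fig_arena}
\end{figure}

For $A\subseteq C$ and $B\subseteq D$, the set $S(A,B)=V\setminus(\{c'\mid c\in A\}\cup B)$ induces a subarena. A function $f\colon 2^C\times2^D\to\{0,1\}$ defines a Muller condition: the set $S(A,B)$ belongs to Player~$f(A,B)$, and all sets not of this form belong to Player~$0$. Every play visits $s$, so one of the players wins $G[S(A,B)]$ from all its vertices. We denote this player by $\win(A,B)$.

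\begin{lemma}\label{lem_removal}
For every $f$, $A$, and $B$ the following hold.
\begin{enumerate}
\item\label{rem1} If $\win(A',B)=0$ for some $A'\supseteq A$, then $\win(A,B)=0$. If $\win(A,B')=1$ for some $B'\supseteq B$, then $\win(A,B)=1$.
\item\label{rem2} If $f(A,B)=0$ and $\win(A,B')=0$ for all $B'\supsetneq B$, then $\win(A,B)=0$. If $f(A,B)=1$ and $\win(A',B)=1$ for all $A'\supsetneq A$, then $\win(A,B)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $G[S(A,B)]$, the set $S(A',B)$ is a trap for Player~$1$ and $S(A,B')$ is a trap for Player~$0$. So the first statement follows from Lemma~\ref{lem_std}.\ref{std_up}.

For the second, suppose that $\win(A,B)=i\ne f(A,B)$. Lemma~\ref{lem_trap} gives a non-empty trap $X\subsetneq S(A,B)$ for Player~$1-i$ such that Player~$i$ wins $G[X]$. As $X$ contains a closed walk, it contains $s,r_1,\dots,r_\ell$. If $i=0$, then $X$ contains all successors of $s$ in $S(A,B)$, so $X=S(A',B)$ for some $A'\supsetneq A$. If $i=1$, then $X$ has a subset in $\F_1$ and thus contains $C$. Being a trap for Player~$0$, it also contains $c'$ for every $c\in C\setminus A$. So $X=S(A,B')$ for some $B'\supsetneq B$. Either case contradicts the respective hypothesis.
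\end{proof}

We can thus think of Player~$0$ as enlarging $A$ and of Player~$1$ as enlarging $B$. Player~$1$ will use $B$ to descend the binary tree $T=\{0,1\}^{\le h}$, where the node $u=u_1\cdots u_i$ is represented by $B_u=\{(1,u_1),\dots,(i,u_i)\}$. For $u\ne\epsilon$, we write $u^-$ for the parent of $u$.

At each node, Player~$0$ will use $A$ to write down a value from $M=\Z_q^h$. These values have $\Theta(h^2\log h)$ bits in total, while $C$ has only $\Theta(h^2)$ elements, so she has to overwrite old values. Following Rivest and Shamir~\cite{RS82}, we let a set of cells represent the sum of its members.

A \emph{register} is a set $\{\beta\}\times\{j\}\times\Z_q\subseteq C$, and the $h$ registers with first component $\beta$ form \emph{bank} $\beta$. Given $A\subseteq C$, the content of a register is the sum of the last components of its cells in $A$. The content of a bank is the resulting element of $M$.

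The banks are written alternately, using two cells per register each time. Formally, $A$ has \emph{level} $i\in\{0,\dots,h+1\}$ if it contains exactly $2\lceil i/2\rceil$ cells of each register in bank $0$ and exactly $2\lfloor i/2\rfloor$ cells of each register in bank $1$. In this case $|A|=2hi$. If $A$ has level $i\ge1$, let $\cur(A)$ be the content of bank $(i-1)\bmod 2$ and let $\prev(A)$ be the content of the other bank.

\begin{lemma}\label{lem_write}
Let $A$ have level $i\le h$.
\begin{enumerate}
\item For every $p\in M$ there is a set $A'\supseteq A$ of level $i+1$ with $\cur(A')=p$.
\item If $i\ge1$, then every $A'\supseteq A$ of level $i+1$ satisfies $\prev(A')=\cur(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to level $i+1$ means adding two cells to each register of bank $i\bmod2$ and none to the other bank. This proves the second statement. In each register to be written, at most $h$ cells are in $A$. As $q$ is odd, every element of $\Z_q$ is the sum of two distinct elements in $(q-1)/2=h+1$ pairwise disjoint ways. One of these pairs is unused, so the register can be given any content.
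\end{proof}

We now define the conditions. A \emph{test} is a pair $(A,B_u)$ in which $A$ has level $|u|+1$. All our conditions agree on the pairs that are not tests, where we put
\[
f(A,B)=1\iff B=B_u\text{ for some }u\in T\text{ with }|A|\ge 2h|u|.
\]
The first family has a condition $f_x$ for every $x\in M^T$. On tests, $f_x(A,B_u)=0$ if and only if
\begin{equation}\label{eq_x}
\cur(A)=x_u\quad\text{and}\quad\bigl(u=\epsilon\ \text{ or }\ \prev(A)=x_{u^-}\bigr).
\end{equation}
The second family has a condition $f^y$ for every table $y\colon T\times M\to\{0,1,\bot\}$. On tests, $f^y(A,B_u)=1$ if and only if
\begin{equation}\label{eq_y}
\bigl(u=\epsilon\ \text{ or }\ y(u^-,\prev(A))=u_{|u|}\bigr)\quad\text{and}\quad\bigl(|u|=h\ \text{ or }\ y(u,\cur(A))=\bot\bigr).
\end{equation}
Intuitively, Player~$0$ writes $x_u$ at the node $u$, and the table tells Player~$1$ whether to stop or to which child to proceed.

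\begin{lemma}\label{lem_families}
Player~$0$ wins $G$ under every $f_x$, and Player~$1$ wins $G$ under every $f^y$.
\end{lemma}

\begin{proof}
Consider $f_x$. We show by downward induction on $|u|$ that $\win(A,B_u)=0$ for every test $(A,B_u)$ that satisfies~\eqref{eq_x}. By Lemma~\ref{lem_removal}.\ref{rem2}, it suffices to prove $\win(A,B)=0$ for all $B\supsetneq B_u$. We do so by an inner downward induction on $B$.
\begin{itemize}
\item Let $B=B_v$ for a child $v$ of $u$. Lemma~\ref{lem_write} gives $A'\supseteq A$ such that $(A',B_v)$ is a test satisfying~\eqref{eq_x}. The outer induction hypothesis and Lemma~\ref{lem_removal}.\ref{rem1} yield $\win(A,B)=0$.
\item Otherwise, $B$ represents no node, or a node of depth at least $|u|+2$. Then $(A,B)$ is not a test and $f_x(A,B)=0$. The inner induction hypothesis and Lemma~\ref{lem_removal}.\ref{rem2} yield $\win(A,B)=0$.
\end{itemize}
Choosing $A$ of level $1$ with $\cur(A)=x_\epsilon$, we get $\win(A,\emptyset)=0$ and therefore $\win(\emptyset,\emptyset)=0$.

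Now consider $f^y$. Call $(A,B_u)$ \emph{ready} if $A$ has level $|u|$ and either $u=\epsilon$ or $y(u^-,\cur(A))=u_{|u|}$. We show by downward induction on $|u|$ that, for every ready pair, $\win(A',B_u)=1$ for all $A'\supseteq A$. We use an inner downward induction on $A'$.
\begin{itemize}
\item If $f^y(A',B_u)=1$, then the inner induction hypothesis and Lemma~\ref{lem_removal}.\ref{rem2} apply.
\item Otherwise $(A',B_u)$ is a test, since $|A'|\ge2h|u|$. The first half of~\eqref{eq_y} holds by readiness and Lemma~\ref{lem_write}, so the second half fails. Thus $|u|<h$ and $b=y(u,\cur(A'))$ is a bit. Then $(A',B_{ub})$ is ready, and the outer induction hypothesis and Lemma~\ref{lem_removal}.\ref{rem1} apply.
\end{itemize}
As $(\emptyset,B_\epsilon)=(\emptyset,\emptyset)$ is ready, Player~$1$ wins $G$.
\end{proof}

We will build a long play while keeping many choices of $x$ and $y$ consistent with it. The next two lemmata, which follow the method of~\cite{RM99,GPW18}, control these sets of choices. Let
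\[
m=|M|=(2h+3)^h,\qquad N=|T|<2^{h+1},\qquad t=m^{3/4},
\]
and note that $N=m^{o(1)}$ as $h\to\infty$. From now on $h$ is assumed to be sufficiently large.

For $X\subseteq M^T$ and $I\subseteq T$, let $X_I$ be the projection of $X$ to the coordinates in $I$. For $v\in I$, a \emph{$v$-line} of $X_I$ is a maximal set of elements of $X_I$ that agree outside $v$. There are $|X_{I-v}|$ such lines, where $I-v=I\setminus\{v\}$. We call $X$ \emph{$I$-thick} if it is non-empty and, for every $v\in I$, every $v$-line of $X_I$ has at least $t$ elements. The \emph{deficiency} of a non-empty set $Y$ of tables is $\df(Y)=\log(3^{Nm}/|Y|)$.

\begin{lemma}\label{lem_thick}
Let $X\neq\emptyset$ satisfy $|X_I|\ge2Nt\,|X_{I-v}|$ for all $v\in I$. Then there is an $I$-thick $X'\subseteq X$ with $|X'_I|\ge|X_I|/2$.
\end{lemma}

\begin{proof}
As long as some line of $X_I$ has a positive number of remaining elements that is less than $t$, delete these elements. There are at most $|X_I|/(2t)$ lines, and each is emptied in this way at most once. So at least half of $X_I$ survives. Let $X'$ consist of the elements of $X$ whose projection survives.
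\end{proof}

\begin{lemma}\label{lem_fix}
Let $X$ be $I$-thick, $v\in I$, $e\in\{0,1,\bot\}$, and $\df(Y)\le m^{1/2}$. Then there are an $(I-v)$-thick $X'\subseteq X$ and a non-empty $Y'\subseteq Y$ such that $X'_{I-v}=X_{I-v}$, $\df(Y')\le\df(Y)+m^{1/3}$, and $y(v,x_v)=e$ for all $x\in X'$ and $y\in Y'$.
\end{lemma}

\begin{proof}
A value $p\in M$ \emph{hits} a $v$-line of $X_I$ if it is the $v$-coordinate of an element of that line. We greedily build a set $U\subseteq M$ that hits all $v$-lines, while maintaining
\[
Y'=\{y\in Y\mid y(v,p)=e\text{ for all }p\in U\}.
\]
Initially $U=\emptyset$. Suppose that currently $\df(Y')\le2m^{1/2}$. Call $p$ \emph{rare} if fewer than one eighth of the tables in $Y'$ satisfy $y(v,p)=e$. For a uniformly random $y\in Y'$ and a rare $p$, the entropy of $y(v,p)$ is at most that of the distribution $(\frac18,\frac7{16},\frac7{16})$, which is less than $\log3-\frac1{10}$. By subadditivity of entropy, there are at most $10\df(Y')\le t/2$ rare values.

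Each line is therefore hit by at least $t/2$ values that are not rare. By averaging, one such value hits at least a fraction $t/(2m)=1/(2m^{1/4})$ of the lines that $U$ does not yet hit. We add it to $U$, which raises $\df(Y')$ by at most $3$.

There are at most $m^N$ lines, so all are hit after $\lceil2m^{1/4}N\ln m\rceil\le m^{1/3}/3$ steps. Hence, the deficiency grows by at most $m^{1/3}$ in total, which also justifies the assumption made at each step.

Let $X'=\{x\in X\mid x_v\in U\}$. As $U$ hits every $v$-line, we have $X'_{I-v}=X_{I-v}$. For $v'\in I-v$, every $v'$-line of $X_{I-v}$ contains the injective image of a $v'$-line of $X_I$. So $X'$ is $(I-v)$-thick.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_lower}]
Let $\R$ be sound on $G$. By Lemma~\ref{lem_families}, in the finite-time game from $s$, Player~$0$ has a winning strategy $\sigma_x$ under each $f_x$ and Player~$1$ has a winning strategy $\tau_y$ under each $f^y$. The play of $\sigma_x$ against $\tau_y$ ends with a set that belongs to Player~$0$ under $f_x$ and to Player~$1$ under $f^y$. These conditions differ only on tests. So the named set is $S(A,B_u)$ for a test that satisfies both~\eqref{eq_x} and~\eqref{eq_y}.

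Let $R$ be the greatest number of moves made from $s$ in a stopped play that starts at $s$. We claim that $R\ge\frac1{10}h^2\log h$. This proves the theorem, because the duration is at least $(R-1)\ell$, with $\ell\ge n/2$ and $h=\Theta(\sqrt n)$. Assume for a contradiction that $R<\frac1{10}h^2\log h$.

We maintain a finite play $w$, a set $X\subseteq M^T$, a non-empty set $Y$ of tables, a set $I\subseteq T$, a symbol $z_v\in\{0,1,\bot\}$ for each $v\in T\setminus I$, and a node $u^*\in T$. They satisfy the following invariants.
\begin{enumerate}
\item[(a)] The play $w$ is consistent with $\sigma_x$ and $\tau_y$ for all $x\in X$ and $y\in Y$.
\item[(b)] The set $X$ is $I$-thick, and $y(v,x_v)=z_v$ for all $v\in T\setminus I$, $x\in X$, and $y\in Y$.
\item[(c)] We have $|u^*|\le|T\setminus I|$, and $u^*$ is not a prefix of any $v\in T\setminus I$. If $v\in T\setminus I$ is a proper prefix of $u^*$, then $z_v$ is the bit that follows $v$ in $u^*$. Otherwise $z_v=\bot$.
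\end{enumerate}
Initially, $w=s$, the sets $X$ and $Y$ contain all choices, $I=T$, and $u^*=\epsilon$. Until $w$ is stopped, we perform the first of the following steps that applies.

\emph{Fixing a node.} Suppose that $|X_I|<4Nt\,|X_{I-v}|$ for some $v\in I$. If $u^*\sqsubseteq v$, replace $u^*$ by a child of $u^*$ that is not a prefix of $v$. Define $z_v$ as prescribed by (c), apply Lemma~\ref{lem_fix} with $e=z_v$, and remove $v$ from $I$. Invariant (c) is preserved for the nodes fixed earlier, since none of them had the old $u^*$ as a prefix.

\emph{Making a move.} Otherwise, we extend $w$ by one move. If $w$ ends in $s$, we split $Y$ according to $\tau_y(w)$ and keep a largest part. If $w$ ends in $C$, we split $X$ into two parts according to $\sigma_x(w)$. The projection of one part contains at least half of $X_I$. This part satisfies the hypothesis of Lemma~\ref{lem_thick}, and we replace $X$ by the $I$-thick subset that the lemma provides. In both cases, $w$ is extended by the move belonging to the chosen part. At all other vertices there is only one move.

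We check that these steps can always be carried out. Consider the potential
\[
\Phi=\log\bigl(m^{|I|}/|X_I|\bigr)\ge0,
\]
which is initially $0$. A move from $C$ raises it by at most $2$, there are at most $R$ such moves, and other moves leave it unchanged. Fixing a node lowers it by at least
\[
\log\frac{m}{4Nt}\ \ge\ \frac h4\log(2h+3)-h-3\ \ge\ \frac h5\log h .
\]
As $2R<\frac15h^2\log h$, the number of fixed nodes is less than $h$ at all times. In particular $|u^*|<h$, so $u^*$ always has children. Moreover,
\[
\df(Y)\le R\log(|C|+|D|)+h\,m^{1/3}\le m^{1/2},
\]
so Lemma~\ref{lem_fix} is always applicable. Hence, we arrive at a stopped play $w$.

By (a), the named set is $S(A,B_u)$ for a test that satisfies~\eqref{eq_x} for all $x\in X$ and~\eqref{eq_y} for all $y\in Y$. By~\eqref{eq_x}, the coordinate $x_u$ is constant on $X$, and so is $x_{u^-}$ if $u\neq\epsilon$. As $X$ is $I$-thick, these nodes are not in $I$.

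If $u\ne\epsilon$, then (b) and the first half of~\eqref{eq_y} show that $z_{u^-}$ is the last bit of $u$, so $u\sqsubseteq u^*$ by (c). If $u=\epsilon$, then $u\sqsubseteq u^*$ holds trivially. Since $u\notin I$, invariant (c) shows that $u$ is a proper prefix of $u^*$. Therefore $|u|<h$ and $y(u,\cur(A))=z_u\neq\bot$ for all $y\in Y$. This contradicts the second half of~\eqref{eq_y}.
\end{proof}

The proof also covers referees that may declare a winner outright instead of naming a set, since such a verdict cannot suit both $\sigma_x$ and $\tau_y$. Finally, we consider alternating arenas, where the owners need not be observed.

\begin{corollary}\label{cor_alt}
There is a referee that depends only on the sequence of vertices, is sound on all alternating arenas, and has duration at most $3n^2\log n+O(n^2)$. Conversely, there are arbitrarily large alternating arenas on which every sound referee has duration $\Omega(n^2\log n)$.
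\end{corollary}

\begin{proof}
Run $\R^*$ on the assumption that Player~$0$ moves first and the players alternate. If the assumption is wrong, this is a correct run of $\R^*$ on the game in which the names of the players are exchanged, both in the arena and in the condition. The named set makes the same person win in either description, so the referee is sound.

For the lower bound, take $G$ from Theorem~\ref{thm_lower}. For each vertex $v$, add a vertex $v^+$ that belongs to the opponent of the owner of $v$ and has $v$ as its only successor. Replace every edge $(u,v)$ between vertices with the same owner by $(u,v^+)$. The resulting arena $G^+$ is alternating and has twice as many vertices. Plays and strategies from the original vertices correspond to those in $G$, and a condition on $G$ extends to $G^+$ by ignoring the new vertices. Simulating a sound referee for $G^+$ and deleting the new vertices from the named set thus gives a sound referee for $G$ of no greater duration.
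\end{proof}

\section{Conclusion}
\label{sec_conc}

The optimal duration of a referee that observes who moves, and names a set without knowing the winning condition, is $\Theta(n^2\log n)$. This replaces the exponential bound obtained from scores. Knowing the arena in advance improves the worst case by at most a constant factor. We have not tried to optimize the constants, and those in our two bounds are far apart.

The score rule has one feature that ours lacks. The set it names has just been traversed repeatedly, so the verdict describes how the play might go on forever. Our referee may instead name a set that the players have only talked about. It would be interesting to know whether $O(n^2\log n)$ moves still suffice if the named set has to be strongly connected in the record of the play.

A second question concerns rules that may inspect the entire winning condition, but see only the edges that have been played. For these, Lemma~\ref{lem_quadratic} and Theorem~\ref{thm_upper} determine the optimal duration up to a logarithmic factor. We do not know whether that factor is needed there.

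\begin{thebibliography}{99}

\bibitem{AR17} B.~Aminof and S.~Rubin. First-cycle games. \emph{Information and Computation} 254, 195--216, 2017.

\bibitem{BL69} J.~R. B\"uchi and L.~H. Landweber. Solving sequential conditions by finite-state strategies. \emph{Transactions of the AMS} 138, 295--311, 1969.

\bibitem{FZ10} J.~Fearnley and M.~Zimmermann. Playing Muller games in a hurry. In \emph{GandALF 2010}. arXiv:1006.1410.

\bibitem{FZ12} J.~Fearnley and M.~Zimmermann. Playing Muller games in a hurry. \emph{International Journal of Foundations of Computer Science} 23(3), 649--668, 2012.

\bibitem{FrZ12} W.~Fridman and M.~Zimmermann. Playing pushdown parity games in a hurry. In \emph{GandALF 2012}. arXiv:1210.2458.

\bibitem{GPW18} M.~G\"o\"os, T.~Pitassi, and T.~Watson. Deterministic communication vs.\ partition number. \emph{SIAM Journal on Computing} 47(6), 2435--2450, 2018.

\bibitem{GPRT14} A.~Grinshpun, P.~Phalitnonkiat, S.~Rubin, and A.~Tarfulea. Alternating traps in Muller and parity games. \emph{Theoretical Computer Science} 521, 73--91, 2014. arXiv:1303.3777.

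\bibitem{KW90} M.~Karchmer and A.~Wigderson. Monotone circuits for connectivity require super-logarithmic depth. \emph{SIAM Journal on Discrete Mathematics} 3(2), 255--265, 1990.

\bibitem{M93} R.~McNaughton. Infinite games played on finite graphs. \emph{Annals of Pure and Applied Logic} 65(2), 149--184, 1993.

\bibitem{M00} R.~McNaughton. Playing infinite games in finite time. In \emph{A Half-Century of Automata Theory}, World Scientific, 2000.

\bibitem{NRZ12} D.~Neider, R.~Rabinovich, and M.~Zimmermann. Down the Borel hierarchy: solving Muller games via safety games. In \emph{GandALF 2012}. arXiv:1210.2457.

\bibitem{RM99} R.~Raz and P.~McKenzie. Separation of the monotone NC hierarchy. \emph{Combinatorica} 19(3), 403--435, 1999.

\bibitem{RS82} R.~L. Rivest and A.~Shamir. How to reuse a ``write-once'' memory. \emph{Information and Control} 55, 1--19, 1982.

\bibitem{Z98} W.~Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. \emph{Theoretical Computer Science} 200, 135--183, 1998.

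\bibitem{Zy26} K.~\.Zyndul. Lasso games. In \emph{GandALF 2026}. arXiv:2610.15480.

\end{thebibliography}

\end{document}
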